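\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}

\newenvironment{prf}{\noindent\textbf{Proof:}\ }{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\smnoind}{\smallskip\noindent}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BM}{\mathbb{M}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\Ped}{\operatorname{Ped}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spec}{\operatorname{sp}}

\begin{document}

\title[Local linear maps over $C^*$-algebras]{The structure of local linear maps between Banach modules over arbitrary $C^*$-algebras}
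\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ be a $C^*$-algebra. We show that a local $\BC$-linear map between Banach $A$-modules (not assumed to be bounded) is the sum of an $A$-module map and finitely many explicitly described maps, each concentrated at a single character. It is also bounded modulo the vectors annihilated by a closed ideal of finite codimension. This gives necessary and sufficient conditions, on the modules and on the algebra, for automatic $A$-linearity and for automatic boundedness. It extends and sharpens a theorem of Leung, Ng and Wong for $A=C_0(\Omega)$, corrects one assertion of that theorem, and answers a question of theirs. As an application, every local linear map into a Hilbert $A$-module is $A$-linear, which completes the proof of their conjecture on local orthogonality preserving maps. We also show that a unital $C^*$-algebra is zero product determined, in the algebraic sense, if and only if the kernel of each character equals its own Pedersen ideal.
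\end{abstract}

\maketitle

\section{Introduction}

Let $E$ and $F$ be right modules over a $C^*$-algebra $A$. One calls a $\BC$-linear map $\theta:E\to F$ \emph{local} when
$$
ea=0\quad\implies\quad \theta(e)a=0\qquad (e\in E,\ a\in A).
$$
For modules of sections, this says that $\theta$ does not enlarge supports. Module maps are local, and there are two basic problems: when is a local map $A$-linear, and when is it bounded? The answers depend on the algebra. Over an algebra of smooth functions, for instance, the local maps are the differential operators (Peetre \cite{Pe60}).

\medskip

For \emph{bounded} maps between essential Banach modules over a $C^*$-algebra, locality is known to imply $A$-linearity; see \cite{Jo01, ABEV09, LP10} and \cite[Proposition A.1]{LNW12a}. Much less was known without boundedness. Local maps commute with idempotents (see, e.g., \cite{LNW12b}), which settles the first problem for algebras generated by idempotents, and there are related continuity results for von Neumann algebras \cite{EPR16}.

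\medskip

The closest earlier result is the theorem of Leung, Ng and Wong \cite[Theorem 4.2]{LNW12a} for essential Banach $C_0(\Omega)$-modules. They pass from $F$ to a module $\tilde F$ of sections of the associated Banach bundle, and show that the induced map $\tilde\theta:E\to\tilde F$ is bounded away from finitely many points of $\Omega$. If $F$ is $C_0(\Omega)$-normed, they show that $\theta$ is a module map and that the exceptional points are isolated. For other modules the passage to $\tilde F$ may lose all information; for example, $\tilde F=\{0\}$ when $F=L^2[0,1]$. They leave open whether local maps between Banach modules over a general $C^*$-algebra are always module maps \cite[Remark 4.10(b)]{LNW12a}.

\medskip

We solve both problems for all $C^*$-algebras and all Banach modules, with conclusions about $\theta$ itself. To describe the result, assume that $E$ and $F$ are essential. For a character $\chi$ of $A$, let $F_\chi$ be the subspace of $F$ on which $A$ acts through $\chi$, and let $I^E_\chi$ be the span of the vectors of $E$ that are annihilated by some element of $A\setminus\ker\chi$. Our main result (Theorem \ref{thm:main}) is that $\theta$ is local if and only if
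$$
\theta\ =\ \mu+\lambda_1+\cdots+\lambda_n,
$$
where $\mu$ is an $A$-module map and each $\lambda_k$ is a linear map from $E$ into some $F_{\chi_k}$ that vanishes on $I^E_{\chi_k}$. In this case there are also a closed ideal $J$ of finite codimension in $A$ and a constant $\kappa$ with
$$
\|\theta(e)a\|\ \leq\ \kappa\|ea\|\qquad (e\in E,\ a\in J).
$$

\medskip

From this we determine the pairs $(E,F)$ for which all local maps are module maps, and those for which all are bounded (Theorem \ref{thm:pairs}). In particular, all local maps between essential Banach $A$-modules are bounded exactly when $A$ has no non-zero finite dimensional representation. For unital $A$, they are all $A$-linear exactly when
\begin{equation}\label{eq:ped}
\ker\chi\ =\ \Ped(\ker\chi)\quad\text{for every character $\chi$ of $A$},
\end{equation}
where $\Ped$ denotes the Pedersen ideal; Corollary \ref{cor:algebras} also covers the non-unital case. For $A=C_0(\Omega)$ the condition is that $\Omega$ be discrete. So the above question has a negative answer in general. In fact, the assertion in \cite[Theorem 4.2(a)]{LNW12a} that $\tilde\theta$ is always a module map needs correction, since the terms $\lambda_k$ can survive in $\tilde F$ (Example \ref{eg:counter}).

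\medskip

For Hilbert modules, on the other hand, no condition on $A$ is needed. Every local map from a Banach $A$-module into a Hilbert $A$-module is $A$-linear, and it is bounded off a finite dimensional direct summand of $A$ (Theorem \ref{thm:hilbert}). Together with \cite{LNW14}, this proves \cite[Conjecture 1.2]{LNW12b} on local orthogonality preserving maps.

\medskip

Section \ref{s:prelim} fixes the notation. Section \ref{s:lemmas} contains the lemmas, the first of which reduces the linearity problem to the commutative quotient of $A$ by an algebraic argument. The main theorem and the resulting criteria are in Section \ref{s:local}, and Hilbert modules are treated in Section \ref{s:hilbert}. In the Appendix we show that, for unital $A$, condition \eqref{eq:ped} also governs modules with no topology, and so characterises the unital $C^*$-algebras that are zero product determined. Numbered statements from \cite{LNW12a, LNW12b, LNW14} refer to the arXiv versions.

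\section{Preliminaries and Notations}\label{s:prelim}

\begin{ntn}
Throughout, $A$ is a $C^*$-algebra, and $A^1$ is obtained by adjoining a new identity, whether or not $A$ has one. Modules are right modules. A \emph{Banach $A$-module} is a Banach space with a bounded bilinear module action. Every (Banach) $A$-module is regarded as a unital (Banach) $A^1$-module. Linear maps and module maps are not assumed to be bounded. Ideals are two-sided, and need not be closed, unless otherwise stated.

For an ideal $I$, we write $E\cdot I$ for the linear span of $\{ex:e\in E,\ x\in I\}$, and we put $F[I]:=\{f\in F:fI=\{0\}\}$. Both are submodules. For a linear map $\theta:E\to F$, we put
$$
\delta_\theta(e,a)\ :=\ \theta(ea)-\theta(e)a .
$$

We denote by $X(A)$ the set of (non-zero) characters of $A$, and set $X_0(A):=X(A)\cup\{0\}$. Each $\chi\in X_0(A)$ extends uniquely to a character $\chi^1$ of $A^1$, and all characters of $A^1$ arise in this way. Let $C_A:=\bigcap_{\chi\in X(A)}\ker\chi$, so that $A/C_A$ is commutative. An empty intersection of ideals is the whole algebra. Finally, $\FM_A$ is the set of maximal ideals of finite codimension in $A^1$.
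\end{ntn}

We will use the following standard facts.

\begin{rem}\label{rem:facts}
(a) Let $I$ be a closed ideal with approximate identity $\{u_i\}$, where $0\leq u_i\leq 1$, and let $F$ be a Banach module. By the Cohen--Hewitt factorisation theorem (see \cite[Section 2.9]{Da00}), $F\cdot I$ is closed. Since $fu_i\to f$ for $f\in F\cdot I$, we have
\begin{equation}\label{eq:meet}
F[I]\cap (F\cdot I)\ =\ \{0\}.
\end{equation}
The module $F$ is \emph{essential} if $F=F\cdot A$. In this case, $F[A]=\{0\}$.

\smnoind (b) Let $I$ be a closed ideal of finite codimension in $A^1$. Then $A^1/I$ is a finite direct sum of matrix algebras, so every submodule of a unital $A^1/I$-module has an algebraic module complement. Moreover, $I=M_1\cap\cdots\cap M_n$ for distinct $M_k\in\FM_A$, and the minimal central projections of $A^1/I$ give module decompositions
$$
F[I]\ =\ \bigoplus_{k=1}^n F[M_k]\qquad\text{and}\qquad E/(E\cdot I)\ \cong\ \bigoplus_{k=1}^n E/(E\cdot M_k).
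$$

\smnoind (c) Every $C^*$-algebra $B$ has a smallest dense ideal $\Ped(B)$ (see \cite[Section 5.6]{Ped79}). If $B$ is infinite dimensional, it contains a self-adjoint element with infinite spectrum \cite{Og54}.

\smnoind (d) The local maps from $E$ to $F$ form a vector space $\Loc_A(E,F)$, which contains the space $\Hom_A(E,F)$ of module maps. Composition with a module map, on either side, preserves locality. If $\theta$ is local, the induced map $E\to F/F[A]$ is local over $A^1$. Indeed, if $b\in A^1$ and $eb=0$, then $\theta(e)ba=0$ for all $a\in A$.
\end{rem}

The next definition is modelled on the notation of \cite{LNW12a}.

\begin{defn}
For $A$-modules $E$, $F$ and $\chi\in X_0(A)$, we set
\begin{align*}
F_\chi\ &:=\ F[\ker\chi^1]\ =\ \{f\in F: fa=\chi(a)f\text{ for all }a\in A\},\\
K^E_\chi\ &:=\ E\cdot\ker\chi^1\ =\ \operatorname{span}\{ea-\chi(a)e: e\in E,\ a\in A\},\\
I^E_\chi\ &:=\ \operatorname{span}\{e\in E: ea=0\text{ for some $a\in A$ with }\chi(a)=1\}.
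\end{align*}
In particular, $F_0=F[A]$ and $I^E_0=\{0\}$. Clearly, $I^E_\chi\subseteq K^E_\chi$.
\end{defn}

If $E=A=C_0(\Omega)$ and $\chi$ is evaluation at $\omega$, then $K^E_\chi$ consists of the functions vanishing at $\omega$, and $I^E_\chi$ of those vanishing near $\omega$.

\begin{lem}\label{lem:point}
Let $E$ and $F$ be $A$-modules and $\chi\in X_0(A)$.

\smnoind (a) A linear map $\lambda:E\to F_\chi$ is local if and only if it vanishes on $I^E_\chi$. It is a module map if and only if it vanishes on $K^E_\chi$.

\smnoind (b) If $\chi\neq0$, then $I^E_\chi=E\cdot\Ped(\ker\chi^1)$. If, in addition, $A$ and $E$ are unital, then $I^E_\chi=E\cdot\Ped(\ker\chi)$.
\end{lem}
\begin{prf}
(a) Both statements follow from $\lambda(e)a=\chi(a)\lambda(e)$.

\smnoind (b) Let $(B,M)$ be $(A^1,\ker\chi^1)$ for the first statement and $(A,\ker\chi)$ for the second. Then $\Ped(M)$ is an ideal of $B=M+\BC1$. Suppose that $ea=0$ and $\chi(a)=1$. Choose $p\in\Ped(M)$ with $\|1-a-p\|<1$. Then $a+p$ is invertible, and $e=ep(a+p)^{-1}\in E\cdot\Ped(M)$.

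Conversely, $ea=0$ implies $(eu)(u^*a)=0$ for every unitary $u\in B$. As the unitaries span $B$, it follows that $I^E_\chi$ is a submodule. Hence $Q:=\{x\in M:Ex\subseteq I^E_\chi\}$ is an ideal of $M$. Fix $a\in A$ with $\chi(a)=1$. For $c\in M_+$ and $\epsilon>0$, the element $b:=(\epsilon-c)_+a\in A$ satisfies $(c-\epsilon)_+b=0$ and $\chi(b)=\epsilon$. Thus $(c-\epsilon)_+\in Q$. So $Q$ is dense in $M$, and therefore contains $\Ped(M)$.
\end{prf}

\section{Some technical results}\label{s:lemmas}

The first three lemmas concern unital algebras. For a unital $A$, let $N_A$ be the set of all elements
$$
\varphi(h)\,y\,\psi(h),
$$
where $y\in A$, $h\in A$ is self-adjoint, and $\varphi,\psi\in C(\spec(h))$ have disjoint (closed) supports. Let $P_A$ be the linear span of all products of one or more elements of $N_A$. Square-zero elements of this kind are used in the study of Lie ideals in \cite{Ro16}, and their connection with zero products is a theme of \cite{GT23}.

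\begin{lem}\label{lem:alg}
Let $A$ be unital.

\smnoind (a) $P_A$ is an ideal of $A$, and its closure is $C_A$.

\smnoind (b) If $\theta:E\to F$ is a local linear map between unital $A$-modules (with no topology), then
$$
\delta_\theta(e,x)=0\quad\text{and}\quad\delta_\theta(e,a)x=0\qquad (e\in E,\ a\in A,\ x\in P_A).
$$
\end{lem}
\begin{prf}
Let $x=\varphi(h)y\psi(h)\in N_A$. Choose $\rho\in C(\spec(h))$ which equals $1$ on a neighbourhood of $\supp\psi$ and whose support misses $\supp\varphi$. Next, choose $\varphi_1$ equal to $1$ on $\supp\varphi$ with support missing $\supp\rho$, and $\psi_1$ equal to $1$ on $\supp\psi$ with $\rho\psi_1=\psi_1$. Put $q:=\rho(h)$ and $r:=\psi_1(h)$.

\smnoind (a) For any $a\in A$,
$$
ax\ =\ (1-\rho)(h)\,\big(a\varphi(h)y\big)\,\psi(h)\ +\ \big(\rho(h)a\varphi_1(h)\big)\,x .
$$
The first term lies in $N_A$, and the second is a product of two elements of $N_A$. Hence $P_A$ is a left ideal. Since $N_A^*=N_A$, it is an ideal.

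Every character vanishes on $N_A$, so $P_A\subseteq C_A$. Let $\pi$ be an irreducible representation vanishing on $P_A$, and let $k\in A$ be self-adjoint. If $\spec(\pi(k))$ contained two points, we could find functions $\alpha,\beta$ with disjoint supports such that $\alpha(\pi(k))$ and $\beta(\pi(k))$ are non-zero. But $\alpha(\pi(k))\pi(A)\beta(\pi(k))=\{0\}$, which contradicts irreducibility. So every $\pi(k)$ is a scalar, and $\pi$ is a character. As a closed ideal is the intersection of the primitive ideals containing it, $\overline{P_A}=C_A$.

\smnoind (b) Fix $e\in E$ and put $\phi(a,b):=\theta(ea)b$. This is bilinear, and $\phi(a,b)=0$ whenever $ab=0$. By our choices,
$$
(1-q)r\ =\ x^2\ =\ x(1-r)\ =\ qx\ =\ 0 .
$$
It follows that $(1-q+x)(r-x)=-x+x=0$. Using these five zero products, we obtain
$$
0\ =\ \phi(1-q+x,\,r-x)\ =\ \phi(x,r)-\phi(1-q,x)\ =\ \phi(x,1)-\phi(1,x).
$$
That is, $\delta_\theta(e,x)=0$ for $x\in N_A$. Now, the identity
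$$
\delta_\theta(e,ab)\ =\ \delta_\theta(ea,b)+\delta_\theta(e,a)b
$$
shows that $\{b\in A:\delta_\theta(\cdot,b)=0\}$ is a subalgebra, which proves the first equality. The same identity, with $b\in P_A$ and hence $ab\in P_A$, proves the second.
\end{prf}

The next lemma is known (see \cite{Jo01, ABEV09, LP10}). We include a short proof.

\begin{lem}\label{lem:bdd}
If $A$ is unital, every bounded local linear map $\theta$ between unital Banach $A$-modules is a module map.
\end{lem}
\begin{prf}
Fix $e$, and consider the bounded bilinear map $\phi(a,b):=\theta(ea)b$. Let $h\in A$ be self-adjoint and $\epsilon>0$. For $k\in\mathbb Z$, put $a_k:=(1-|h/\epsilon-k|)_+$. Only finitely many $a_k$ are non-zero, $\sum_k a_k=1$, $\sum_k k\epsilon a_k=h$, and $a_ja_k=0$ if $|j-k|\geq2$. The element $u:=\sum_k\mathrm{i}^ka_k$ has norm at most $1$, and $\mathrm{i}^m-\mathrm{i}^{-m}=2\mathrm{i}m$ for $m=-1,0,1$. Therefore
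$$
\delta_\theta(e,h)\ =\ \epsilon\sum_{|j-k|\leq1}(j-k)\phi(a_j,a_k)\ =\ \frac{\epsilon}{2\mathrm{i}}\big(\phi(u,u^*)-\phi(u^*,u)\big).
$$
Thus $\|\delta_\theta(e,h)\|\leq\epsilon\|\phi\|$ for every $\epsilon>0$.
\end{prf}

The following lemma uses the classical continuity ideal technique of Bade and Curtis \cite{BC60} and Ringrose \cite{Ri72}; compare also \cite[Lemma 3.3]{LNW12a}.

\begin{lem}\label{lem:cont}
Let $A$ be unital, let $\theta:E\to F$ be a local linear map between unital Banach $A$-modules, and put
$$
J_\theta\ :=\ \{a\in A:\text{the map $e\mapsto\theta(e)a$ is bounded}\}.
$$

\smnoind (a) $J_\theta$ is a closed right ideal, and there is $\kappa>0$ with $\|\theta(e)a\|\leq\kappa\|e\|\|a\|$ for all $e\in E$ and $a\in J_\theta$.

\smnoind (b) An ideal $J$ is contained in $J_\theta$ if and only if the induced map $E\to F/F[J]$ is bounded.

\smnoind (c) If $J_\theta$ is an ideal, then it has finite codimension.

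\smnoind (d) If $\theta$ is a module map, then $J_\theta$ is an ideal and $\theta$ is bounded on $E\cdot J_\theta$.
\end{lem}
\begin{prf}
(a) Clearly $J_\theta$ is a right ideal. The bounded operators $\theta(\cdot)a$, for $a$ in the unit ball of $J_\theta$, form a pointwise bounded family. The uniform boundedness principle gives the estimate. The estimate passes to the closure of $J_\theta$, so $J_\theta$ is closed.

\smnoind (b) For $a\in J$, the map $f+F[J]\mapsto fa$ is bounded from $F/F[J]$ to $F$. This proves the sufficiency. These maps separate the points of $F/F[J]$, so the necessity follows from the closed graph theorem.

\smnoind (c) Suppose not. By Remark \ref{rem:facts}(c), there is a self-adjoint $h\in A$ whose image in $A/J_\theta$ has infinite spectrum $\Sigma$. Choose pairwise disjoint open intervals $U_n$ and points $t_n\in U_n\cap\Sigma$ ($n\in\mathbb N$). Take continuous functions $\varphi_n,\psi_n:\mathbb R\to[0,1]$ supported in $U_n$ with $\psi_n(t_n)=1$ and $\varphi_n\psi_n=\psi_n$. Then $b_n:=\psi_n(h)\notin J_\theta$, so there is $e_n\in E$ with $\|e_n\|\leq2^{-n}$ and $\|\theta(e_n)b_n\|\geq n$. Put $e:=\sum_m e_m\varphi_m(h)$. As $(e-e_n)b_n=0$, locality gives $\|\theta(e)b_n\|\geq n$ for all $n$. This is impossible, because $\|b_n\|\leq1$.

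\smnoind (d) Since $\theta(e)ba=\theta(eb)a$, the set $J_\theta$ is also a left ideal. If $e\in E\cdot J_\theta$, then $\theta(e)\in F\cdot J_\theta$. For an approximate identity $\{u_i\}$ of $J_\theta$, we get $\|\theta(e)\|=\lim\|\theta(e)u_i\|\leq\kappa\|e\|$.
\end{prf}

Part (c) cannot be applied directly to a local map, since we only know $J_\theta$ to be a right ideal. Lemma \ref{lem:alg} lets us pass to a quotient of $F$ where this difficulty disappears.

\begin{prop}\label{prop:finite}
Let $A$ be any $C^*$-algebra, and let $\theta:E\to F$ be a local linear map between Banach $A$-modules. There is a finite set $S\subseteq X_0(A)$ such that
$$
\delta_\theta(e,a)\ \in\ \bigoplus_{\chi\in S}F_\chi\qquad (e\in E,\ a\in A).
$$
\end{prop}
\begin{prf}
Put $C:=C_{A^1}$, $G:=F/F_0$ and $H:=G/(G\cdot C)$. These are unital Banach $A^1$-modules, and the maps $\eta:E\to G$ and $\zeta:E\to H$ induced by $\theta$ are local over $A^1$ by Remark \ref{rem:facts}(d).

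Since $H\cdot C=\{0\}$, the closed right ideal $J:=J_\zeta$ of $A^1$ contains $C$. As $A^1/C$ is commutative, $J$ is an ideal, and it has finite codimension by Lemma \ref{lem:cont}(c). Hence $J$ is the intersection of the kernels of finitely many characters of $A^1$.

By Lemma \ref{lem:cont}(b), the local map $E\to H/H[J]$ induced by $\zeta$ is bounded. By Lemma \ref{lem:bdd}, it is a module map. This means that
$$
\delta_\eta(e,a)J\ \subseteq\ G\cdot C\qquad (e\in E,\ a\in A).
$$
On the other hand, Lemma \ref{lem:alg} and the continuity of the module action show that $\delta_\eta(e,a)$ lies in the submodule $G[C]$. By \eqref{eq:meet}, $\delta_\eta(e,a)J=\{0\}$, that is, $\delta_\theta(e,a)J\subseteq F_0$. Consequently, $\delta_\theta(e,a)$ is annihilated by $J\cdot A=J\cap A$. As $A$ is itself the kernel of a character of $A^1$, we have $J\cap A=\bigcap_{\chi\in S}\ker\chi^1$ for a finite set $S\subseteq X_0(A)$. Now apply Remark \ref{rem:facts}(b).
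\end{prf}

Our last lemma allows us to correct a map with such a defect to a module map.

\begin{lem}\label{lem:lift}
Let $I$ be a closed ideal of finite codimension in $A^1$, and let $\theta:E\to F$ be a linear map between Banach $A$-modules with $\delta_\theta(e,a)\in F[I]$ for all $e\in E$ and $a\in A$. Then there is a module map $\mu:E\to F$ with $(\theta-\mu)(E)\subseteq F[I]$.
\end{lem}
\begin{prf}
By the hypothesis,
$$
G\ :=\ \{(e,f)\in E\oplus F: f-\theta(e)\in F[I]\}
$$
is a submodule of $E\oplus F$. The first coordinate projection maps $G$ onto $E$, with kernel $H:=\{0\}\oplus F[I]$. Since $G\cdot I\subseteq E\oplus(F\cdot I)$, relation \eqref{eq:meet} gives $H\cap(G\cdot I)=\{0\}$.

Now $G/(G\cdot I)$ is a unital $A^1/I$-module, so the image of $H$ in it has a module complement. Let $G'\subseteq G$ be the preimage of such a complement. Then $G=G'+H$ and $G'\cap H\subseteq(G\cdot I)\cap H=\{0\}$. Thus $G'$ is the graph of a module map $\mu:E\to F$, and the inclusion $G'\subseteq G$ says that $(\theta-\mu)(E)\subseteq F[I]$.
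\end{prf}

\section{Applications to local linear mappings}\label{s:local}

We can now prove the main theorem. The modules need not be essential. If $F$ is essential, then $F_0=\{0\}$ and only genuine characters occur.

\begin{thm}\label{thm:main}
Let $A$ be a $C^*$-algebra, let $E$ and $F$ be Banach $A$-modules, and let $\theta:E\to F$ be a linear map (not assumed to be bounded).

\smnoind (a) $\theta$ is local if and only if there are a module map $\mu:E\to F$, a finite set $S\subseteq X_0(A)$ and linear maps $\lambda_\chi:E\to F_\chi$ vanishing on $I^E_\chi$ ($\chi\in S$) such that
\begin{equation}\label{eq:decomp}
\theta\ =\ \mu+\sum_{\chi\in S}\lambda_\chi .
\end{equation}
Restricting each $\lambda_\chi$ to $K^E_\chi$ gives a well defined linear isomorphism
$$
\Loc_A(E,F)\big/\Hom_A(E,F)\ \cong\ \bigoplus_{\chi\in X_0(A)}\Hom_{\BC}\big(K^E_\chi/I^E_\chi,\ F_\chi\big),
$$
where the direct sum is algebraic.

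\smnoind (b) If $\theta$ is as in \eqref{eq:decomp}, there is a closed ideal $J$ of finite codimension in $A$ such that $\mu$ is bounded on $E\cdot J$, the map $E\to F/F[J]$ induced by $\theta$ is a bounded module map, and, for some $\kappa>0$,
$$
\|\theta(e)a\|\ \leq\ \kappa\|ea\|\qquad (e\in E,\ a\in J).
$$
\end{thm}
\begin{prf}
(a) Maps of the form \eqref{eq:decomp} are local by Lemma \ref{lem:point}(a). Conversely, let $\theta$ be local, take $S$ from Proposition \ref{prop:finite}, and put $I:=\bigcap_{\chi\in S}\ker\chi^1$. Lemma \ref{lem:lift} gives a module map $\mu$ such that the local map $\theta-\mu$ takes values in $F[I]=\bigoplus_{\chi\in S}F_\chi$. The coordinate projections of this direct sum are module maps. Hence the components $\lambda_\chi$ of $\theta-\mu$ are local, and they vanish on $I^E_\chi$ by Lemma \ref{lem:point}(a).

The same projections show that a finite sum $\sum_\chi\lambda_\chi$ is a module map if and only if each $\lambda_\chi$ is one, that is, if and only if each $\lambda_\chi$ vanishes on $K^E_\chi$. So the stated map is well defined and injective. It is surjective because every linear map on $K^E_\chi$ extends to $E$.

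\smnoind (b) Apply Lemma \ref{lem:cont} to the $A^1$-module map $\mu$, and put
$$
J\ :=\ A\cap J_\mu\cap\bigcap_{\chi\in S}\ker\chi^1 .
$$
This is a closed ideal of finite codimension, $\mu$ is bounded on $E\cdot J$, and $\mu$ induces a bounded map $E\to F/F[J]$. Since $\theta-\mu$ takes values in $F[J]$, the map $\theta$ induces the same map, and $\theta(e)a=\mu(ea)$ for $a\in J$. The estimate follows.
\end{prf}

The theorem yields exact criteria for any given pair of modules. Part (b) below is an analogue of the critical eigenvalue condition for intertwining operators (see \cite{JS69}).

\begin{thm}\label{thm:pairs}
Let $E$ and $F$ be Banach $A$-modules.

\smnoind (a) Every local linear map from $E$ to $F$ is a module map if and only if $I^E_\chi=K^E_\chi$ for every $\chi\in X_0(A)$ with $F_\chi\neq\{0\}$.

\smnoind (b) Every module map from $E$ to $F$ is bounded if and only if $E/(E\cdot M)$ is finite dimensional for every $M\in\FM_A$ with $F[M]\neq\{0\}$.

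\smnoind (c) If $F_0=\{0\}$, then every local linear map from $E$ to $F$ is bounded if and only if the conditions in both (a) and (b) hold. If $F_0\neq\{0\}$, this happens if and only if $E$ is finite dimensional.
\end{thm}
\begin{prf}
(a) This is immediate from the isomorphism in Theorem \ref{thm:main}(a).

\smnoind (b) Assume the condition, and let $\mu$ be a module map. By Lemma \ref{lem:cont}, applied over $A^1$, we have $J_\mu=M_1\cap\cdots\cap M_n$ with $M_k\in\FM_A$. Let $J$ be the intersection of those $M_k$ for which $F[M_k]\neq\{0\}$. Then $F[J]=F[J_\mu]$, so $J\subseteq J_\mu$ by Lemma \ref{lem:cont}(b). Hence $\mu$ is bounded on $E\cdot J$. This subspace is closed and of finite codimension by Remark \ref{rem:facts}(a) and (b), so $\mu$ is bounded.

Conversely, suppose that $F[M]\neq\{0\}$ and that $Y:=E/(E\cdot M)$ is infinite dimensional. Let $\{p_{jk}\}$ be matrix units for $A^1/M\cong\BM_n$. There are a non-zero $f\in F[M]p_{11}$ and an unbounded linear functional $\ell$ on the infinite dimensional space $Yp_{11}$. The formula
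$$
y\ \mapsto\ \sum_{k=1}^n\ell(yp_{k1})\,fp_{1k}
$$
defines a module map $Y\to F$, which equals $\ell(\cdot)f$ on $Yp_{11}$. Its composition with the quotient map $E\to Y$ is an unbounded module map.

\smnoind (c) If $F_0=\{0\}$, bounded local maps are module maps, by Remark \ref{rem:facts}(d) and Lemma \ref{lem:bdd}. So the first statement follows from (a) and (b). For the second, note that every linear map into $F_0$ is local.
\end{prf}

\begin{rem}
Let $A=C_0(\Omega)$, and let $E$ and $F$ be essential. The map $\tilde\theta$ of \cite{LNW12a} is given by $\tilde\theta(e)(\omega)=\theta(e)+K^F_\omega$, where $\omega\in\Omega$ is regarded as a character. The ideal in Theorem \ref{thm:main}(b) is $C_0(\Omega\setminus T)$ for a finite set $T$. For $\omega\notin T$, choose $\varphi$ in this ideal with $\|\varphi\|=\varphi(\omega)=1$. Then $\|\tilde\theta(e)(\omega)\|\leq\|\theta(e)\varphi\|\leq\kappa\|e\varphi\|$, which recovers the boundedness assertion of \cite[Theorem 4.2(a)]{LNW12a}.

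For the $C[0,1]$-module $F=L^p[0,1]$ with $1\leq p<\infty$, one has $\tilde\theta=0$ for every $\theta$. Here all $F_\chi$ vanish, and Theorem \ref{thm:pairs} shows that every local map from a Banach module into $F$ is a bounded module map.
\end{rem}

\begin{cor}\label{cor:algebras}
Let $A$ be a $C^*$-algebra.

\smnoind (a) All local linear maps between essential Banach $A$-modules are module maps if and only if $I^A_\chi=\ker\chi$ for every $\chi\in X(A)$. For unital $A$, this is condition \eqref{eq:ped}. For $A=C_0(\Omega)$, it holds if and only if $\Omega$ is discrete.

\smnoind (b) All local linear maps between essential Banach $A$-modules are bounded if and only if $A$ has no non-zero finite dimensional representation.
\end{cor}
\begin{prf}
(a) If the condition holds and $E$ is essential, then for $\chi\in X(A)$,
$$
K^E_\chi\ =\ E\cdot A\cdot\ker\chi^1\ \subseteq\ E\cdot\ker\chi\ =\ E\cdot I^A_\chi\ \subseteq\ I^E_\chi ,
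$$
and Theorem \ref{thm:pairs}(a) applies. For the converse, take $E=A$, so that $K^E_\chi=\ker\chi$, and take $F=\BC$ with $A$ acting through $\chi$. The unital case follows from Lemma \ref{lem:point}(b).

For $A=C_0(\Omega)$, the condition says that every function in $C_0(\Omega)$ is locally constant. This holds if $\Omega$ is discrete. Conversely, it implies that every continuous function on a compact set $K\subseteq\Omega$ has finite range. By Remark \ref{rem:facts}(c), each such $K$ is finite, and so $\Omega$ is discrete.

\smnoind (b) If there is no such representation, then $X_0(A)=\{0\}$ and $\FM_A=\{A\}$, so Theorem \ref{thm:pairs}(c) applies. Otherwise, there is $M\in\FM_A$ with $M\neq A$. The essential modules $E=F=\ell^2(A^1/M)$ then violate the condition in Theorem \ref{thm:pairs}(b).
\end{prf}

\begin{eg}\label{eg:counter}
(a) Let $A=E=C[0,1]$, and let $F=\BC$ with $z\cdot\varphi:=z\varphi(0)$. Let $t$ be the identity function. Choose a linear functional $\theta$ with $\theta(t)=1$ that annihilates all functions which are constant near $0$. (Such functionals are familiar from the theory of discontinuous separating maps \cite{Ja90}.) If $e\varphi=0$, then either $\varphi(0)=0$ or $e$ vanishes near $0$, so $\theta$ is local. However,
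$$
\theta(1\cdot t)\ =\ 1\ \neq\ 0\ =\ \theta(1)\cdot t .
$$
The module $F$ is $C[0,1]$-convex in the sense of \cite{LNW12a}, and the fibre of its bundle over the point $0$ is $F$ itself. So $\tilde\theta$ is not a module map either, contrary to the first assertion of \cite[Theorem 4.2(a)]{LNW12a}. The proof there uses that the zero set of a continuous section is closed \cite[Remark 2.5(a)]{LNW12a}. This is true for $C_0(\Omega)$-normed modules, but the non-zero sections in the present example have zero set $(0,1]$.

\smnoind (b) Let $A=B^1$, where $B$ is a non-unital simple $C^*$-algebra. The only character of $A$ has kernel $B$, so \eqref{eq:ped} holds if and only if $B$ is algebraically simple. Thus it fails when $B$ is the algebra $\mathcal K$ of compact operators on $\ell^2$, and holds when $B=\mathcal O_2\otimes\mathcal K$.
\end{eg}

In view of the decomposition of homomorphisms in \cite{BC60}, one might hope to strengthen Theorem \ref{thm:main}(b) by lifting the bounded module map $E\to F/F[J]$ to a bounded module map into $F$. The next result says exactly when this can always be done. In particular, it cannot be done for $A=C[0,1]$.

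\begin{prop}\label{prop:split}
The following are equivalent for a $C^*$-algebra $A$.
\begin{enumerate}[i).]
\item For every local linear map $\theta:E\to F$ between essential Banach $A$-modules, there are a bounded module map $\beta:E\to F$ and a closed ideal $J$ of finite codimension in $A$ with $(\theta-\beta)(E)\subseteq F[J]$.
\item The kernel of every finite dimensional irreducible representation of $A$ is a direct summand of the algebra $A$.
\end{enumerate}
\end{prop}
\begin{prf}
Assume ii), and take $\mu$ and $J$ as in Theorem \ref{thm:main}. Being a finite intersection of such kernels, $J$ equals $A(1-p)$ for a central projection $p\in A$. As $E$ is essential, $e-ep\in E\cdot J$ for all $e\in E$. Hence $\beta(e):=\mu(e-ep)$ is a bounded module map, and $\beta(e)a=\mu(ea)=\theta(e)a$ for $a\in J$.

Conversely, let $\pi:A\to\BM_n$ be irreducible, and suppose that $M:=\ker\pi$ is not a direct summand. As $M$ is maximal, its annihilator in $A$ is zero. Let $E:=c_0(A)$, so that $E[M]=\{0\}$, and let $\pi_*:E\to c_0(\BM_n)$ be the quotient map, whose kernel is $E\cdot M$. Take a bounded linear surjection $\ell^1\to c_0$ and a linear right inverse of it. Tensoring them with the identity of $\BM_n$, we get module maps
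$$
q:\ell^1(\BM_n)\to c_0(\BM_n)\qquad\text{and}\qquad s:c_0(\BM_n)\to\ell^1(\BM_n),
$$
with $q$ bounded and $q\circ s=\mathrm{id}$. Then
$$
F\ :=\ \{(e,y)\in E\oplus\ell^1(\BM_n):\pi_*(e)=q(y)\}
$$
is an essential Banach $A$-module, and $\theta(e):=(e,s(\pi_*(e)))$ is a module map.

Suppose that $\beta=(\beta_1,\beta_2)$ and $J$ are as in i). We may assume that $J\subseteq M$. Lifting a central projection of $A/J$, we find $a\in A$ with $\pi(a)=1$ and $aM\subseteq J$. Then $(\beta_1(e)-e)a\in E[M]=\{0\}$, whence $\pi_*\circ\beta_1=\pi_*$. The bounded module map $\beta_2$ vanishes on $E\cdot M$, so $\beta_2=t\circ\pi_*$ for a bounded linear map $t$. Since $q\circ\beta_2=\pi_*\circ\beta_1=\pi_*$, we get $q\circ t=\mathrm{id}$. Thus $c_0$ embeds isomorphically into $\ell^1$, contradicting the Schur property of $\ell^1$.
\end{prf}

\section{Applications to Hilbert modules}\label{s:hilbert}

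Following Phillips and Weaver \cite{PW98}, we call a Banach $A$-module $F$ a \emph{Finsler module} if there is a map $|\cdot|:F\to A_+$ with
$$
\|f\|=\big\||f|\big\|\quad\text{and}\quad |fa|^2=a^*|f|^2a\qquad (f\in F,\ a\in A).
$$
Hilbert $A$-modules are Finsler modules, with $|f|=\langle f,f\rangle^{1/2}$, and so are the $C_0(\Omega)$-normed modules of \cite{LNW12a}. The next theorem therefore extends \cite[Theorem 4.2(b)]{LNW12a} to all $C^*$-algebras. It also removes the boundedness assumption from \cite[Proposition A.1]{LNW12a}.

\begin{thm}\label{thm:hilbert}
Let $A$ be a $C^*$-algebra, let $E$ be an $A$-module, let $F$ be a Finsler $A$-module, and let $\theta:E\to F$ be a local linear map.

\smnoind (a) $\theta$ is a module map.

\smnoind (b) If $E$ is a Banach $A$-module, there is a central projection $p\in A$, with $Ap$ finite dimensional, such that $\theta$ is the direct sum of a bounded module map $E(1-p)\to F(1-p)$ and a module map $Ep\to Fp$. In particular, $\theta$ is bounded if $A$ has no non-zero finite dimensional ideal.
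\end{thm}
\begin{prf}
Note first that $\|fa\|=\big\||f|a\big\|$ for $f\in F$ and $a\in A$. Let $J$ be a closed ideal of finite codimension in $A$. The ideal $J^\perp:=\{a\in A:aJ=\{0\}\}$ meets $J$ trivially, so it is finite dimensional. Hence $J^\perp=Ap_J$ for a central projection $p_J\in A$. If $f\in F[J]$, then $|f|\in J^\perp$. In particular, $F_0=\{0\}$.

\smnoind (a) Assume first that $E$ is a Banach module. Let $\chi\in X(A)$ with $F_\chi\neq\{0\}$, and put $J:=\ker\chi$. By the above, $p_J\neq0$, and so $\chi(p_J)=1$. Since $(\ker\chi^1)p_J\subseteq J\cap J^\perp=\{0\}$, the element $p_J$ annihilates $K^E_\chi$. Thus $K^E_\chi=I^E_\chi$, and Theorem \ref{thm:pairs}(a) applies.

For a general $E$, fix $e\in E$. The map $b\mapsto\theta(eb)$ from the Banach $A$-module $A^1$ to $F$ is local, hence a module map. This gives $\theta(ea)=\theta(e)a$.

\smnoind (b) Take $J$ and $\kappa$ from Theorem \ref{thm:main}(b), and put $p:=p_J$. By (a), $\theta$ respects the decompositions given by $p$. As $J$ is an essential ideal of $A(1-p)$, the canonical $*$-homomorphism from $A(1-p)$ to the multiplier algebra of $J$ is injective, and hence isometric. If $e\in E(1-p)$, then $\theta(e)p=0$, so $|\theta(e)|\in A(1-p)$. With suprema taken over the unit ball of $J$, we obtain
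$$
\|\theta(e)\|\ =\ \sup_a\big\||\theta(e)|a\big\|\ =\ \sup_a\|\theta(e)a\|\ \leq\ \kappa\sup_a\|ea\| .
$$
Thus $\theta$ is bounded on $E(1-p)$.
\end{prf}

The condition on $A$ in the last assertion is necessary. If $A$ has an ideal $B\cong\BM_n$, the Hilbert $A$-module $\ell^2(B)$ has unbounded module endomorphisms, by Theorem \ref{thm:pairs}(b).

\medskip

A linear map $\theta$ between Hilbert $A$-modules is \emph{orthogonality preserving} if $\langle x,y\rangle=0$ implies $\langle\theta(x),\theta(y)\rangle=0$. For full $E$, the following statement is \cite[Conjecture 1.2]{LNW12b}. It was proved for commutative algebras in \cite{LNW10}, and in \cite{LNW12b} for certain algebras with many projections, including the standard $C^*$-algebras. The case of module maps, on which we rely, was settled in \cite{LNW14}.

\begin{cor}\label{cor:orth}
Let $E$ and $F$ be Hilbert modules over a $C^*$-algebra $A$, and let $A_E$ be the closed linear span of $\{\langle x,y\rangle:x,y\in E\}$. If $\theta:E\to F$ is a local orthogonality preserving linear map, there is a positive central multiplier $u$ of $A_E$ such that
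$$
\langle\theta(x),\theta(y)\rangle\ =\ u\langle x,y\rangle\qquad (x,y\in E).
$$
In particular, $\theta$ is bounded.
\end{cor}
\begin{prf}
By \cite[Theorem 3.2]{LNW14}, this conclusion holds for every orthogonality preserving $A$-module map from $E$ to $F$, not assumed to be bounded. By Theorem \ref{thm:hilbert}(a), $\theta$ is such a map.
\end{prf}

\appendix

\section{Modules without topology}\label{s:app}

A unital algebra $A$ is \emph{zero product determined} if every bilinear map $\phi$ from $A\times A$ to a vector space, with $\phi(a,b)=0$ whenever $ab=0$, satisfies $\phi(a,b)=\phi(1,ab)$ for all $a,b\in A$ (see \cite{Br21}). If only bounded $\phi$ are allowed, all $C^*$-algebras have this property \cite{ABEV09}. In the algebraic setting, Gardella and Thiel \cite{GT23} study which algebras have it; for unital algebras it is equivalent to their ``zero-product balanced''. The next theorem gives the answer for unital $C^*$-algebras. We understand that they have also announced work on $C^*$-algebras without characters, and we claim no priority for that case. We do not settle the algebraic problem for non-unital $C^*$-algebras.

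\begin{thm}\label{thm:zpd}
Let $A$ be a unital $C^*$-algebra.

\smnoind (a) An element $a\in A$ satisfies $\delta_\theta(\cdot,a)=0$ for every local linear map $\theta$ between unital $A$-modules if and only if $a-\chi(a)1\in\Ped(\ker\chi)$ for every $\chi\in X(A)$.

\smnoind (b) $A$ is zero product determined if and only if it satisfies \eqref{eq:ped}.
\end{thm}
\begin{prf}
(a) By Lemma \ref{lem:point}(b), $I^A_\chi=\Ped(\ker\chi)$. If $a-\chi(a)1\notin I^A_\chi$, take a linear functional $\lambda$ on $A$ that vanishes on $I^A_\chi$ but not at $a-\chi(a)1$. With $A$ acting on $\BC$ through $\chi$, the map $\lambda$ is local and $\delta_\lambda(1,a)\neq0$.

Conversely, assume the condition. Let $\theta:E\to F$ be local, let $e\in E$, and put $\xi:=\delta_\theta(e,a)$. By Lemma \ref{lem:alg}, the ideal
$$
L\ :=\ \{b\in A:\xi Ab=\{0\}\}
$$
contains $P_A$. Suppose that $\xi\neq0$. Then $L$ is proper, so it lies in a maximal ideal. This maximal ideal is closed, hence contains $C_A$, and so equals $\ker\chi$ for some $\chi\in X(A)$.

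Write $a-\chi(a)1=\sum_{j=1}^m a_j$, where $a_jb_j=0$ for some $b_j\in A$ with $\chi(b_j)=1$. Put $\xi_j:=\delta_\theta(e,a_j)$ and $h_j:=b_jb_j^*$. Then $\xi=\sum_j\xi_j$, and $\xi_jh_j=0$ by locality. Choose continuous functions $\varphi,\psi$ on $[0,\infty)$ with disjoint supports such that $\varphi=1$ near $0$ and $\psi(1)=1$. As $1-\varphi(h_j)\in h_jA$, we have $\xi_j=\xi_j\varphi(h_j)$. By Lemma \ref{lem:alg}(b),
$$
\xi_jA\psi(h_j)\ =\ \xi_j\,\varphi(h_j)A\psi(h_j)\ \subseteq\ \xi_jP_A\ =\ \{0\}.
$$
It follows that $b:=\psi(h_1)\cdots\psi(h_m)$ belongs to $L$. But $\chi(b)=1$, which is a contradiction.

\smnoind (b) By (a), condition \eqref{eq:ped} holds if and only if all local maps between unital $A$-modules are module maps. If $A$ is zero product determined, the latter property follows by considering $\phi(a,b):=\theta(ea)b$.

Conversely, assume this property, and let $\phi:A\times A\to V$ be bilinear and vanish on zero products. Make $F:=\Hom_{\BC}(A,V)$ a unital $A$-module by $(\ell\cdot b)(c):=\ell(bc)$. The map $\theta:A\to F$ given by $\theta(a):=\phi(a,\cdot)$ is local. Hence $\theta(a)=\theta(1)\cdot a$, which says that $\phi(a,b)=\phi(1,ab)$.
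\end{prf}

\end{document}
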